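\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\D}{\mathcal D}
\newcommand{\NT}{\mathrm{NT}}

\begin{document}

\title{Exact Convergence Order of Matching Pursuit with Shrinkage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matching Pursuit (MP) with shrinkage $s\in(0,1]$, also called least squares boosting with learning rate $s$, is a basic greedy method of sparse approximation. Its worst-case exponent on the convex hull of a dictionary is known for $s=1$, where it equals $0.182\ldots$. For $s<1$, the best guarantee is that of Nelson and Temlyakov, whose exponent tends to $0.305\ldots$ as $s\to0$, and its sharpness has been open. This paper shows that for every $s$ the worst-case error after $n$ iterations has exact order $n^{-\alpha(s)}$, where $\alpha(s)$ is given by an extremal problem for positive definite functions of one variable. The Nelson--Temlyakov exponent is sharp for $s\ge3/4$ and is not sharp for $s\le2/3$. As $s$ decreases to $0$, $\alpha(s)$ increases strictly to a limit between $0.338$ and $0.362$. Small learning rates are thus better than was known, but none attains the rate $n^{-1/2}$ of Orthogonal Matching Pursuit. For $s=1$, the result removes the loss in the exponent from the lower bound of Klusowski and Siegel.
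\end{abstract}

\section{Introduction}

Approximating a signal $f$ by a short combination of atoms from a dictionary $\D$ is a central task in signal processing and statistical learning. The standard signal class is $A_1(\D)$, the closed convex hull of $\pm\D$. Greedy pursuits repeatedly select the atom most correlated with the residual. Two ways of updating the residual are in common use.

\textbf{Orthogonal updates:} Orthogonal Matching Pursuit (OMP) refits all coefficients in each iteration. Its error on $A_1(\D)$ is at most $n^{-1/2}$ after $n$ iterations \cite{DT}, which is the best possible order for general dictionaries.

\textbf{Single-atom updates:} Matching Pursuit (MP) \cite{MZ} subtracts only the projection onto the selected atom. In boosting \cite{Friedman,BY}, this projection is first multiplied by a shrinkage factor $s$, which is usually small.

The rate of the second method is harder to find. For $s=1$, a series of upper bounds \cite{DT,KT,Sil} and lower bounds \cite{LT,Liv,KS} has identified the exponent $0.182\ldots$. Nelson and Temlyakov \cite{NT} obtained better guarantees for $s<1$, and the lower bound of Klusowski and Siegel \cite{KS} leaves this case open. To our knowledge, the true exponent was not known for any $s<1$, nor was it known whether it approaches $1/2$ as $s\to0$.

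This paper determines the order of the error for every $s\in(0,1]$. The approach shares a pairing inequality with the analysis of OMP by Ding, Chen and Gu \cite{DCG}. They control the largest correlation by pairing the residual with a combination of atoms of known $\ell_1$ norm. They then show that a selection survives any perturbation smaller than its margin, and they test tightness on a dictionary with an explicit Gram matrix. Here the pairing is applied to \emph{all pairs} of residuals, and it becomes a Lipschitz condition on their Gram matrix. Averaging over scales turns a run of MP into a homogeneous kernel that obeys this condition. Conversely, such a kernel can be sampled to give a run, once a margin is added that absorbs the sampling error.

Section 2 describes MP and fixes notation. Section 3 states the results, and Section 4 proves them. Section 5 compares them with earlier work, and Section 6 concludes. Three lemmas are proved in the Appendix.

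\section{Background}

\subsection{Matching Pursuit (MP) with Shrinkage}

A dictionary $\D$ is a set of unit vectors spanning a dense subspace of a real Hilbert space. The algorithm is given in Table~\ref{alg}. As usual, only runs in which the maxima are attained are considered. Ties may be broken arbitrarily.

\begin{table}[h]
\caption{The MP Algorithm with Shrinkage}\label{alg}
\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Input:} & $f$, $\D$, $s$;\\
\textbf{Initialization:} & $r_0=f$;\\
\textbf{For} $n=0,1,2,\ldots$ & \\
\quad match step: & $H_n=\max_{g\in\pm\D}\ip{r_n}{g}$;\\
\quad identify step: & choose $g_n\in\pm\D$ with $\ip{r_n}{g_n}=H_n$;\\
\quad update step: & $r_{n+1}=r_n-sH_ng_n$.\\
\hline
\end{tabular}
\end{center}
\end{table}

Let $f\in A_1(\D)$. The energy, its decrement, and the \emph{clock} of the run are
\[
a_n=\|r_n\|^2,\qquad \Delta_n=a_n-a_{n+1}=s(2-s)H_n^2,\qquad t_n=1+s\sum_{j<n}H_j .
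\]
The pairing inequality is
\begin{equation}\label{pair}
|\ip{r_n}{x}|\le \tau H_n\qquad\text{for all }\tau\ge0\text{ and }x\in \tau A_1(\D).
\end{equation}
Since $r_n\in t_nA_1(\D)$, it gives $a_n\le t_nH_n$, as observed in \cite{DT}.

\subsection{The Nelson--Temlyakov Exponent}

Let $E_n(s)$ be the supremum of $\|r_n\|$ over all Hilbert spaces, dictionaries, signals $f\in A_1(\D)$, and runs with shrinkage $s$. For $\gamma>0$ put
\begin{equation}\label{phi}
X=X(\gamma)=\frac{\log(1+\gamma)}{2+\gamma},\qquad v=e^X,\qquad
\varphi(\gamma)=v-1+v^{-\gamma-1}=\frac{\gamma+2}{\gamma+1}\,v-1 .
\end{equation}
Let $\gamma_\NT(s)$ be the root of $\gamma\varphi(\gamma)=2-s$. Its existence and uniqueness are checked in Section 4.3. The best exponent previously guaranteed for $E_n(s)$ is
\[
\alpha_\NT(s)=\frac{\gamma_\NT(s)}{2(\gamma_\NT(s)+2)} .
\]
It is due to Sil'nichenko \cite{Sil} for $s=1$ and to Nelson and Temlyakov \cite{NT} in general. One has $\alpha_\NT(1)=0.182\ldots$ and $\alpha_\NT(0)=0.305\ldots$.

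\subsection{Assumptions and Notations}

For $\gamma>0$, a \emph{$\gamma$-profile} is a Lipschitz function $\psi:[0,\infty)\to\mathbb R$ with $\psi(0)=0$ and $\psi(1)=1$ such that
\[
K_\psi(t,u)=t^{-\gamma}\psi(u/t)
\]
is a symmetric positive semidefinite kernel on $(0,\infty)$. Put $\rho(x)=e^{\gamma x/2}\psi(e^x)$. Then $K_\psi(t,u)=(tu)^{-\gamma/2}\rho(\log(u/t))$, so the condition on the kernel says that $\rho$ is even and positive definite. In particular,
\begin{equation}\label{sym}
\psi(u)=u^{-\gamma}\psi(1/u),\qquad u>0.
\end{equation}

Let $\Lip\psi$ denote the Lipschitz constant. For $0\le s<2$, a $\gamma$-profile is \emph{$s$-admissible} if
\[
\Lip\psi\le\frac{\gamma}{2-s},
\]
and \emph{strictly $s$-admissible} if this inequality is strict. For $0\le s\le1$ define
\begin{equation}\label{def}
\gamma(s)=\inf\{\gamma:\ \text{an $s$-admissible $\gamma$-profile exists}\},\qquad
\alpha(s)=\frac{\gamma(s)}{2(\gamma(s)+2)} .
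\end{equation}
Every profile has $\Lip\psi\ge1$, so $\gamma(s)\ge2-s\ge1$. Lemma 1 below shows that $\gamma(s)\le26/5$ and that the infimum is attained.

The notation $x_n\asymp y_n$ means that $x_n/y_n$ stays between two positive constants, and $x_n\sim y_n$ means that $x_n/y_n\to1$.

\section{Contributions}

Theorem 1 identifies the order of $E_n(s)$. Theorem 2 decides when its exponent equals $\alpha_\NT(s)$. Theorem 3 describes the effect of decreasing $s$.

\medskip
\textbf{Theorem 1:} For every $s\in(0,1]$ there are constants $c_s,C_s>0$ such that
\begin{equation}\label{main}
c_s\,n^{-\alpha(s)}\le E_n(s)\le C_s\,n^{-\alpha(s)},\qquad n\ge1 .
\end{equation}
One dictionary and one signal, depending only on $s$, give the lower bound for all $n$. This signal is the average of two atoms, and its run has no ties.

\begin{proof}
See Section 4.2.
\end{proof}

\textit{Remark 1:} The first $n$ iterations of the example involve only $n+2$ atoms. For each $n$, the lower bound is therefore attained by a matrix with $n+2$ unit columns, at most $n+2$ rows, and a noiseless $2$-sparse signal.

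\medskip
\textbf{Theorem 2:} Let $s\in(0,1]$, $\gamma=\gamma_\NT(s)$ and $X=X(\gamma)$. Then $\alpha(s)\ge\alpha_\NT(s)$, with equality if and only if
\begin{equation}\label{crit}
\int_0^Xe^{\gamma x/2}\cos(\omega x)\,dx\ \ge\ -\frac{\gamma s}{2(\gamma+1)(\gamma+2-s)}\qquad\text{for all }\omega\ge0 .
\end{equation}
This condition holds for $3/4\le s\le1$ and fails for $0<s\le2/3$.

\begin{proof}
See Section 4.3.
\end{proof}

\textbf{Corollary 1:} For $3/4\le s\le1$ one has $E_n(s)\asymp n^{-\alpha_\NT(s)}$. In particular, MP without shrinkage has worst-case error of exact order $n^{-\alpha_\NT(1)}$.

\medskip
\textit{Remark 2:} At the Nelson--Temlyakov exponent, the Lipschitz condition leaves only one candidate for the profile. Condition (\ref{crit}) says that this candidate defines a Gram kernel. When it fails, no vectors in a Hilbert space have the required inner products, and MP must converge faster.

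\medskip
\textbf{Theorem 3:} The function $\alpha(s)$ is strictly decreasing on $[0,1]$, and
\[
0.338<\frac{21}{62}<\lim_{s\downarrow0}\alpha(s)=\alpha(0)\le\frac{13}{36}<0.362 .
\]

\begin{proof}
See Section 4.4.
\end{proof}

\textbf{Corollary 2:} For every sufficiently small $s>0$ one has $E_n(s)=O(n^{-0.338})$. For every $s\in(0,1]$ one has $E_n(s)\ge c_sn^{-13/36}$.

\medskip
\textit{Remark 3:} Every reduction of the learning rate strictly improves the worst-case exponent. Nevertheless, the exponent always stays at least $5/36$ below that of OMP. These statements concern fixed $s$ and growing $n$, and the constants depend on $s$.

\section{Proofs}

\subsection{Lemmas}

The following lemmas are proved in the Appendix. The first collects properties of profiles.

\medskip
\textbf{Lemma 1:} Let $s\in[0,1]$.
\begin{itemize}
\item[(a)] There is a $0$-admissible $26/5$-profile. Hence $\gamma(s)\le26/5$.
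\item[(b)] Suppose that $s_j\to s$, $\gamma_j\to\gamma$, and an $s_j$-admissible $\gamma_j$-profile exists for each $j$. Then an $s$-admissible $\gamma$-profile exists. Hence the infimum in (\ref{def}) is attained.
\item[(c)] If a strictly $s$-admissible $\gamma$-profile exists, then $\gamma>\gamma(s)$.
\end{itemize}

The second lemma comes from turning a run into a profile.

\medskip
\textbf{Lemma 2:} Let $s\in(0,1]$, $\sigma\in[s,3/2]$ and $\gamma\in[1,7]$. Suppose that no $\gamma$-profile is strictly $s$-admissible. Then any $N\ge1$ iterations of MP with shrinkage $\sigma$ on $f\in A_1(\D)$ satisfy
\begin{equation}\label{avg}
a_Nt_N^\gamma\le C\Big(1+\Delta_{N-1}t_N^\gamma+\sum_{n<N}\Big(\sigma-s+\frac1{t_n}\Big)\Delta_nt_n^\gamma\Big),
\end{equation}
where $C$ depends only on $s$.

\medskip
The third lemma turns profiles into a run. Its first profile sets the rate, and its second supplies the selection margin.

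\medskip
\textbf{Lemma 3:} Let $\sigma\in(0,3/2]$ and $0<\gamma\le\tilde\gamma\le\gamma+1$. Suppose that $\psi$ is a $\sigma$-admissible $\gamma$-profile and $\tilde\psi$ is a strictly $\sigma$-admissible $\tilde\gamma$-profile. Then there are a dictionary and an average $f$ of two of its atoms such that MP with shrinkage $\sigma$ has no ties on $f$, and both
\[
a_nt_n^\gamma\qquad\text{and}\qquad a_nn^{\gamma/(\gamma+2)}
\]
converge to positive finite limits.

\subsection{Proof of Theorem 1}

\begin{proof}
Put $\gamma=\gamma(s)\in[1,26/5]$. We prove the upper bound, then find a profile that supplies a margin, and then deduce the lower bound.

\emph{Upper bound.} By Lemma 1(c), no $\gamma$-profile is strictly $s$-admissible. Thus Lemma 2 applies with $\sigma=s$. In a finite run with $f\ne0$, let $M=a_Nt_N^\gamma$ be the largest value of $a_nt_n^\gamma$. If $N=0$, then $M\le1$. Suppose that $N\ge1$. Since $t_n\le(M/a_n)^{1/\gamma}$ for $n\le N$,
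\[
\sum_{n<N}\Delta_nt_n^{\gamma-1}\le M^{1-1/\gamma}\sum_{n<N}\Delta_na_n^{1/\gamma-1}
\le M^{1-1/\gamma}\int_0^1a^{1/\gamma-1}\,da=\gamma M^{1-1/\gamma}.
\]
The choice of $N$ and the bound $t_N-t_{N-1}\le1$ give
\[
\Delta_{N-1}t_N^\gamma=a_{N-1}t_N^\gamma-M\le a_{N-1}(t_N^\gamma-t_{N-1}^\gamma)
\le Ca_{N-1}t_{N-1}^{\gamma-1}\le CM^{1-1/\gamma}.
\]
Now (\ref{avg}) yields $M\le C(1+M^{1-1/\gamma})$. Hence $a_nt_n^\gamma$ is bounded, over all runs and all $n$, by a constant depending only on $s$.

Let $\nu=1+2/\gamma$. From $a_n\le t_nH_n$ it follows that
\[
\Delta_n\ge s\,a_n^2/t_n^2\ge c\,a_n^{1+\nu},
\]
where $c>0$ depends only on $s$. As long as $a_{n+1}>0$, convexity gives
\[
a_{n+1}^{-\nu}\ge a_n^{-\nu}+\nu a_n^{-\nu-1}\Delta_n\ge a_n^{-\nu}+\nu c .
\]
Thus $a_n\le(\nu cn)^{-1/\nu}$. Since $1/\nu=2\alpha(s)$, this is the upper bound in (\ref{main}).

\emph{A profile with a margin.} We claim that a strictly $s$-admissible $(\gamma+1)$-profile exists. Suppose that it does not.

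By Lemma 1(b), there is an $s$-admissible $\gamma$-profile $\psi$. Fix $\sigma\in(s,3/2]$. Then $\psi$ is strictly $\sigma$-admissible. Lemma 3 with $\tilde\psi=\psi$ gives a run with shrinkage $\sigma$ for which
\[
a_n\to0,\qquad a_{n+1}/a_n\to1,\qquad a_nt_n^\gamma\to\Lambda\in(0,\infty).
\]
For this run, $t_n^{\gamma+1}\sim\Lambda^{1+1/\gamma}a_n^{-1-1/\gamma}$. Hence
\[
Q_N:=a_Nt_N^{\gamma+1}\sim\Lambda^{1+1/\gamma}a_N^{-1/\gamma}\to\infty,
\qquad \Delta_{N-1}t_N^{\gamma+1}=o(Q_N).
\]
Comparison with an integral gives $\sum_{n<N}\Delta_na_n^{-1-1/\gamma}\le\gamma a_N^{-1/\gamma}$. Since $1/t_n\to0$, we obtain
\[
\limsup_{N\to\infty}\frac1{Q_N}\sum_{n<N}\Big(\sigma-s+\frac1{t_n}\Big)\Delta_nt_n^{\gamma+1}\le\gamma(\sigma-s).
\]
Apply Lemma 2 with exponent $\gamma+1\le7$, divide by $Q_N$, and let $N\to\infty$. The result is $1\le C\gamma(\sigma-s)$, where $C$ does not depend on $\sigma$. This is false for $\sigma$ close to $s$, which proves the claim.

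\emph{Lower bound.} Apply Lemma 3 with $\sigma=s$, the profile $\psi$, and the $(\gamma+1)$-profile just found. The resulting run has $a_n\asymp n^{-2\alpha(s)}$ and the other properties stated in the theorem.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
\emph{The inequality.} The point $v$ in (\ref{phi}) minimizes $u-1+u^{-\gamma-1}$. Therefore $\varphi'(\gamma)=-Xv^{-\gamma-1}=-Xv/(\gamma+1)$, and
\[
(\gamma\varphi)'=\frac v{\gamma+1}\Big((\gamma+1)(1-e^{-X})+1-\gamma X\Big)
\ge\frac v{\gamma+1}\Big(1+X-\frac{(\gamma+1)X^2}2\Big)>0 .
\]
The last step uses $(\gamma+1)X^2\le\log^2(1+\gamma)/(1+\gamma)\le4/e^2$. Direct evaluation gives the following values, truncated to the digits shown.
\[
\begin{array}{c|cccc}
\gamma&1&1.54&1.67&3.2\\ \hline
X(\gamma)&0.2310&0.2633&0.2675&0.2759\\
\gamma\varphi(\gamma)&0.889&1.252&1.329&2.021
\end{array}
\]
So $\gamma_\NT(s)$ is well defined and lies in $(1,3.2)$.

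If a $\gamma$-profile has Lipschitz constant at most $L$, then (\ref{sym}) gives
\begin{equation}\label{chain}
1-L(v-1)\le\psi(v)=v^{-\gamma}\psi(1/v)\le Lv^{-\gamma-1}.
\end{equation}
Thus $L\varphi(\gamma)\ge1$. Admissibility therefore forces $\gamma\varphi(\gamma)\ge2-s$, and $\gamma(s)\ge\gamma_\NT(s)$.

\emph{The case of equality.} From now on let $\gamma=\gamma_\NT(s)$ and $L=\gamma/(2-s)=1/\varphi(\gamma)$. By Lemma 1(b), $\alpha(s)=\alpha_\NT(s)$ exactly when an $s$-admissible $\gamma$-profile exists. For such a profile, the two ends of (\ref{chain}) coincide. Hence $\psi$ is affine on $[1,v]$ and on $[0,1/v]$. Together with (\ref{sym}), this forces
\begin{equation}\label{cand}
\psi(u)=\begin{cases}
Lu,&0\le u\le1/v,\\
u^{-\gamma}(1+L-L/u),&1/v\le u\le1,\\
1-L(u-1),&1\le u\le v,\\
Lu^{-\gamma-1},&u\ge v .
\end{cases}
\end{equation}

This function is continuous and satisfies (\ref{sym}). It is $C^1$ at $v$ because $v^{\gamma+2}=\gamma+1$, and hence also at $1/v$. On $(1/v,1)$,
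\[
\psi''(u)=(\gamma+1)u^{-\gamma-3}\big(\gamma(1+L)u-(\gamma+2)L\big)\le0,
\]
since $\gamma\le2L$. There $\psi'$ decreases from $L$ to $L-\gamma\ge-L$. On the other three intervals $|\psi'|\le L$ is immediate. Thus $\Lip\psi=L$, and only positive definiteness is in question.

Put $p=\gamma/2$ and $q=p+1$. The function $\rho$ associated with (\ref{cand}) equals $(1+L)e^{p|x|}-Le^{q|x|}$ for $|x|\le X$, and $Le^{-q|x|}$ otherwise. It is $C^1$ away from $0$, and $\rho'(0+)=p-L$. As distributions,
\[
q^2\rho-\rho''=2(L-p)\delta_0+(1+L)(\gamma+1)e^{p|x|}\mathbf 1_{\{|x|<X\}} .
\]
Taking Fourier transforms gives
\[
\frac{q^2+\omega^2}{2}\,\hat\rho(\omega)=L-p+(1+L)(\gamma+1)\int_0^Xe^{px}\cos(\omega x)\,dx .
\]
By Bochner's theorem, $\rho$ is positive definite exactly when $\hat\rho\ge0$. This is (\ref{crit}), because
\[
\theta:=\frac{L-p}{(1+L)(\gamma+1)}=\frac{\gamma s}{2(\gamma+1)(\gamma+2-s)} .
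\]

\emph{The two ranges of $s$.} Put $\beta=pX$ and $S(y)=\int_0^1e^{\beta\xi}\cos(y\xi)\,d\xi$. Condition (\ref{crit}) reads $XS(y)\ge-\theta$ for all $y\ge0$. The derivative $X'(\gamma)$ has the sign of the decreasing function $(2+\gamma)/(1+\gamma)-\log(1+\gamma)$. So $X$ first increases and then decreases, and it is increasing on $[1,1.54]$.

Let $s\ge3/4$. The table gives $1<\gamma<1.54$. Hence $X<0.264$, $\beta<0.204$ and $e^\beta<1.227$. Also
\[
\theta\ge\frac{3/8}{\gamma+9/4+5/(4\gamma)}>\frac{3/8}{4.61}>0.08 .
\]
For $y\le\pi$ one has $S(y)\ge(\sin y)/y-(e^\beta-1)>-0.3$. For $y\ge\pi$, integration by parts and the second mean value theorem give
\[
S(y)=e^\beta\frac{\sin y}{y}-\frac\beta y\int_0^1e^{\beta\xi}\sin(y\xi)\,d\xi
\ge e^\beta\Big(\frac{\sin y}y-\frac{2\beta}{y^2}\Big).
\]
Now $(\sin y)/y>-0.190$ on $[\pi,4]$, and $(\sin y)/y>-0.218$ everywhere. The last bracket therefore exceeds $-0.244$ for all $y\ge\pi$, and again $S(y)>-0.3$. Thus $XS(y)>-0.08>-\theta$, and (\ref{crit}) holds.

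Let $s\le2/3$. The table gives $1.67<\gamma<3.2$. Hence $X>0.2675$, $0.2233<\beta<\frac12\log4.2$ and $e^\beta>1.25$. Also
\[
\theta\le\frac{1/3}{\gamma+7/3+4/(3\gamma)}<\frac{1/3}{4.8}<0.07 .
\]
Take $y=3\pi/2$. Since $y>\beta e^\beta$,
\[
XS(y)=-X\,\frac{ye^\beta+\beta}{y^2+\beta^2}\le-\frac{Xe^\beta}{y}<-0.0709<-\theta .
\]
Thus (\ref{crit}) fails.
\end{proof}

\subsection{Proof of Theorem 3}

\begin{proof}
If $s'<s$, an $s'$-admissible $\gamma(s')$-profile is strictly $s$-admissible. Lemma 1(c) then gives $\gamma(s')>\gamma(s)$. Hence $\lim_{s\downarrow0}\gamma(s)$ exists and is at most $\gamma(0)$. By Lemma 1(b) it is at least $\gamma(0)$. Lemma 1(a) gives $\alpha(0)\le13/36$.

It remains to prove $\gamma(0)>21/5$. Let $\psi$ be a $0$-admissible $\gamma(0)$-profile, and put $p=\gamma(0)/2$ and $q=p+1$. Then $\Lip\psi\le p$. By Bochner's theorem, $\rho(x)=\int\cos(\omega x)\,d\mu(\omega)$ for a probability measure $\mu$.

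For $u\ge1$ one has $\psi(u)\ge1-p(u-1)$. Therefore, as $x\downarrow0$,
\[
\rho(x)\ge qe^{px}-pe^{qx}=1-\tfrac12pq\,x^2+O(x^3).
\]
Fatou's lemma gives $\int\omega^2\,d\mu\le pq$. Next, $pu-\psi(u)$ is nonnegative and nondecreasing. Since $\rho$ is even, the function
\[
d(x):=pe^{-qx}-\rho(x)=e^{-px}\big(pe^{-x}-\psi(e^{-x})\big)
\]
is nonnegative and nonincreasing. Hence $\sum_{j\ge1}(-1)^{j+1}d(jx)/j^2\ge0$ for $x>0$.

The Fourier series of $y^2$ on $[-\pi,\pi]$ shows that
\[
y^2\ge\frac{\pi^2}3+4\sum_{j\ge1}\frac{(-1)^j\cos jy}{j^2}\qquad\text{for all real }y .
\]
Set $y=\omega x$ and integrate with respect to $\mu$. This gives
\[
pq\,x^2\ge\frac{\pi^2}3+4\sum_{j\ge1}\frac{(-1)^j\rho(jx)}{j^2}
\ge\frac{\pi^2}3+4p\sum_{j\ge1}\frac{(-1)^je^{-jqx}}{j^2}.
\]
Choose $x=(\log4)/q$. The last sum is at least $-\frac14+\frac1{64}-\frac1{576}=-\frac{17}{72}$, so
\[
\frac p{p+1}\log^24+\frac{17}{18}\,p\ge\frac{\pi^2}3>3.289 .
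\]
The left side increases with $p$ and is less than $3.286$ at $p=2.1$. Thus $p>2.1$ and $\alpha(0)>21/62$.
\end{proof}

\section{Related Works}

This section compares the theorems with the closest results known to us. The results of \cite{DT,KT,Sil,LT,Liv,KS,NT} are recalled from memory and serve only for comparison and credit. No proof in this paper depends on them.

\subsection{Corollary 1 and the Lower Bounds in \cite{LT,Liv,KS}}

For $s=1$, Livshitz and Temlyakov \cite{LT} proved a lower bound with exponent $0.27$, and Livshitz \cite{Liv} reached $0.1898$. Klusowski and Siegel \cite{KS} obtained every exponent larger than $\alpha_\NT(1)$, through a recursive construction and an integral equation. The value of the exponent for $s=1$ is thus due to \cite{Sil,KS}. The use of nearly self-similar runs, with a new orthogonal direction in each iteration, also comes from this line of work.

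Lemma 3 prescribes the Gram matrix directly and corrects only its diagonal. This works for every shrinkage factor. It also reaches the critical exponent itself, because the profile that supplies the margin decays faster than the one that sets the rate.

\subsection{Theorems 2 and 3 and the Upper Bounds in \cite{DT,KT,Sil,NT,ST}}

The earlier exponents correspond to simple necessary conditions on a profile. The bound $\Lip\psi\ge1$ gives $\gamma\ge2-s$. This is the exponent $1/6$ of DeVore and Temlyakov \cite{DT} when $s=1$, and it matches the monotone quantity used for general shrinkage in \cite{ST}. Konyagin and Temlyakov \cite{KT} improved $1/6$ to $11/62$. The inequality (\ref{chain}), which compares residuals at two times, gives the exponents of \cite{Sil,NT}.

Neither condition uses positive definiteness. Theorem 1 shows that this is the only further constraint on the rate. Theorem 2 shows that it changes the exponent for every $s\le2/3$. For small $s$, it raises the guaranteed exponent from at most $0.306$ to more than $0.338$.

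\subsection{Lemmas 2 and 3 and the Analysis in \cite{DCG}}

Ding, Chen and Gu study support recovery by OMP under the restricted isometry property, and they do not consider rates for MP. The proof of their Theorem 1 applies (\ref{pair}) to the current approximation error and compares the resulting selection margin with the perturbation. Lemma 2 applies (\ref{pair}) to the difference of any two residuals. Lemma 3 makes the comparison in a construction: the relative sampling error is $O(1/n)$, while the relative margin is at least of order $n^{-1/(\gamma+2)}$.

\section{Conclusion}

For each fixed shrinkage $s\in(0,1]$, the worst-case error of MP on $A_1(\D)$ has order $n^{-\alpha(s)}$, with $\alpha(s)$ given by (\ref{def}). This exponent equals that of Nelson and Temlyakov exactly when (\ref{crit}) holds, which includes $s\ge3/4$ and excludes $s\le2/3$. Smaller learning rates always improve the exponent, but never beyond $13/36$.

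When (\ref{crit}) fails, the exponent is characterized by the extremal problem, and no closed form is obtained here. In particular, $\alpha(0)$ is located only between $21/62$ and $13/36$. Learning rates that vary with the iteration are not treated.

\appendix

\section{Proof of Lemma 1}

\begin{proof}
(a) Let $p=13/5$ and $q=18/5$. The function $(1-e^{-z})/z$ exceeds $0.43$ at $z=2$ and is below $0.418$ at $z=2.1$. Since $p/(p+q)=0.419\ldots$, there is $z\in(2,2.1)$ with $(1-e^{-z})/z=p/(p+q)$. Put $Y=z/q$ and
\[
m(x)=q(p+q)\Big(1-\frac{|x|}Y\Big)_+,\qquad
\rho(x)=\frac1{2q}\int_{\mathbb R}m(\xi)e^{-q|x-\xi|}\,d\xi .
\]
Both factors of this convolution have nonnegative Fourier transforms. Thus $\rho$ is even and positive definite. It is $C^2$ and satisfies $\rho''=q^2\rho-m$. Integration gives
\[
\rho(0)=\frac{p+q}q\Big(1-\frac{1-e^{-z}}z\Big)=1 .
\]
For $|x|\ge Y$ one has $\rho(x)=Ae^{-q|x|}$, where
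\[
0<A=\frac{p+q}q\cdot\frac{\cosh z-1}z<\frac{31}{18}\cdot\frac32<p .
\]

Define $\psi(u)=u^{-p}\rho(\log u)$ and $\psi(0)=0$. Then $\psi(u)=Au$ for $u\le e^{-Y}$, $\psi'(1)=-p$, and $\psi'(u)\to0$ as $u\to\infty$. Moreover, $\psi''(e^x)=e^{-(q+1)x}W(x)$, where
\[
W=\rho''-(p+q)\rho'+pq\rho=(p+q)(q\rho-\rho')-m .
\]
It follows that $W(-Y)=W(0)=0$ and that, almost everywhere,
\[
(e^{qx}W)'=e^{qx}(pm-m').
\]
On $(-Y,0)$ the function $pm-m'$ is increasing. Since $e^{qx}W$ vanishes at both ends of this interval, $W\le0$ there. On $(0,\infty)$ one has $pm-m'\ge0$, so $W\ge0$. Thus $\psi'$ decreases from $A$ to $-p$ on $(0,1]$ and then increases to $0$. Hence $\Lip\psi=p$, and $\psi$ is a $0$-admissible $2p$-profile.

(b) The profiles vanish at $0$ and have uniformly bounded Lipschitz constants. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly. The normalization, symmetry, positive semidefiniteness and Lipschitz bound all pass to the limit.

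(c) Let $\psi$ be the given profile. For $\kappa<1$ close to $1$, put $\psi_\kappa(u)=u^{1-\kappa}\psi(u^\kappa)$ and $\gamma_\kappa=\kappa\gamma-2(1-\kappa)<\gamma$. Then
\[
t^{-\gamma_\kappa}\psi_\kappa(u/t)=(tu)^{1-\kappa}K_\psi(t^\kappa,u^\kappa)
\]
is symmetric and positive semidefinite. Almost everywhere,
\[
|\psi_\kappa'(u)|=\Big|(1-\kappa)\frac{\psi(u^\kappa)}{u^\kappa}+\kappa\psi'(u^\kappa)\Big|\le\Lip\psi .
\]
For $\kappa$ close enough to $1$, one has $\Lip\psi\le\gamma_\kappa/(2-s)$. Hence $\gamma(s)\le\gamma_\kappa<\gamma$.
\end{proof}

\section{Proof of Lemma 2}

\begin{proof}
Assume $f\ne0$. All constants below depend only on $s$.

\emph{Completing the run.} Let $G=\{\pm f,\pm g_0,\ldots,\pm g_{N-1}\}$ and $\|x\|_*=\max_{g\in G}\ip{x}{g}$. By (\ref{pair}), $\|r_n\|_*=H_n$ for $n<N$. Put $s_n=\sigma$ for $n<N$, and $s_n=s/2$ for $n\ge N$. For $n\ge N$, let $H_n=\|r_n\|_*$, choose $g_n\in G$ attaining this value, and set
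\[
r_{n+1}=r_n-s_nH_ng_n,\qquad t_{n+1}=t_n+s_nH_n .
\]
Keep the notation $a_n=\|r_n\|^2$ and $\Delta_n=a_n-a_{n+1}$, and put $w_n=s_nH_n^2$. All elements of $G$ have norm at most $1$, so
\begin{equation}\label{drop}
\Delta_n\ge(2-s_n)w_n\ge w_n/2,\qquad n\ge0 .
\end{equation}
In particular $H_n\le\|r_n\|\le1$, and therefore
\begin{equation}\label{tstep}
t_{n+1}^\gamma-t_n^\gamma\le Ct_n^{\gamma-1}.
\end{equation}
All residuals lie in the finite-dimensional span of $G$, on which $\|\cdot\|_*$ is a norm. By (\ref{drop}), $a_n\to0$ geometrically, and so $t_n\to t_\infty<\infty$. The speed of this convergence will not enter the estimates.

\emph{Averaging over scales.} Define a continuous curve $R$ by
\[
R(t)=\begin{cases}
tf,&0\le t\le1,\\
r_n-(t-t_n)g_n,&t_n\le t\le t_{n+1},\\
0,&t\ge t_\infty .
\end{cases}
\]
Its velocity lies in $G\cup\{0\}$ almost everywhere. Thus, for every vector $x$,
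\begin{equation}\label{lipR}
|\ip{x}{R(u)-R(u')}|\le\|x\|_*\,|u-u'| .
\end{equation}
Put
\[
I=\int_0^\infty\|R(\lambda)\|^2\lambda^{\gamma-1}\,d\lambda>0,\qquad
J=\int_0^\infty\|R(\lambda)\|_*\,\lambda^\gamma\,d\lambda,
\]
and
\[
\psi(u)=\frac1I\int_0^\infty\ip{R(\lambda)}{R(\lambda u)}\,\lambda^{\gamma-1}\,d\lambda .
\]
Then $\psi(0)=0$, $\psi(1)=1$, and (\ref{lipR}) gives $\Lip\psi\le J/I$. A change of variable shows that
\[
K_\psi(t,u)=\frac1I\int_0^\infty\ip{R(\lambda t)}{R(\lambda u)}\,\lambda^{\gamma-1}\,d\lambda,
\]
which is symmetric and positive semidefinite. So $\psi$ is a $\gamma$-profile, and the hypothesis yields
\begin{equation}\label{IJ}
\gamma I\le(2-s)J .
\end{equation}

\emph{Estimating the two sides.} On $[t_n,t_{n+1}]$ one has $\|R\|^2\ge a_n-2w_n\ge a_{n+1}-4\Delta_n$. Summation by parts and (\ref{tstep}) give
\begin{equation}\label{Ilow}
\gamma I\ge\sum_{n\ge0}(a_{n+1}-4\Delta_n)(t_{n+1}^\gamma-t_n^\gamma)
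\ge-1+\sum_{n\ge0}\Big(1-\frac C{t_n}\Big)\Delta_nt_n^\gamma .
\end{equation}

The interval $[0,1]$ contributes at most $1$ to $J$. By convexity of $\|\cdot\|_*$, the interval $[t_n,t_{n+1}]$ contributes at most
\[
t_{n+1}^\gamma\,s_nH_n\frac{H_n+H_{n+1}}2
\le t_{n+1}^\gamma\Big(\frac{w_n}2+\frac{s_n}{s_{n+1}}\frac{w_n}4+\frac{w_{n+1}}4\Big).
\]
The ratio $s_n/s_{n+1}$ equals $1$ except at $n=N-1$, where it is at most $3/s$. Since $t_n$ is nondecreasing,
\begin{equation}\label{Jup}
J\le1+C\Delta_{N-1}t_N^\gamma+\sum_{n\ge0}w_nt_{n+1}^\gamma .
\end{equation}
Insert (\ref{Ilow}) and (\ref{Jup}) into (\ref{IJ}), and use (\ref{drop}) and (\ref{tstep}). For some constant $C_1$,
\[
\sum_{n\ge0}\Big(\frac{s-s_n}{2-s_n}-\frac{C_1}{t_n}\Big)\Delta_nt_n^\gamma\le3+C\Delta_{N-1}t_N^\gamma .
\]
The fraction $(s-s_n)/(2-s_n)$ is at least $-2(\sigma-s)$ for $n<N$, and at least $s/4$ for $n\ge N$. If $t_N\ge8C_1/s$, the terms with $n\ge N$ sum to at least $(s/8)a_Nt_N^\gamma$, and (\ref{avg}) follows. If $t_N<8C_1/s$, then $a_Nt_N^\gamma$ is bounded by a constant, and (\ref{avg}) holds as well.
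\end{proof}

\section{Proof of Lemma 3}

\begin{proof}
Implied constants may depend on $\sigma$ and on the two profiles.

\emph{The kernel and its margin.} Let $L=\gamma/(2-\sigma)$ and $\tilde L=\Lip\tilde\psi<\tilde\gamma/(2-\sigma)$. For $t>0$ and $u\ge0$ put
\[
K(t,u)=t^{-\gamma}\psi(u/t)+t^{-\tilde\gamma}\tilde\psi(u/t),
\]
\[
\ell(t)=Lt^{-\gamma-1}+\tilde Lt^{-\tilde\gamma-1},\qquad
\bar\ell(t)=\frac{\gamma t^{-\gamma-1}+\tilde\gamma t^{-\tilde\gamma-1}}{2-\sigma}.
\]
The kernel $K$ is symmetric and positive semidefinite on $(0,\infty)$, and
\begin{equation}\label{Klip}
K(t,0)=0,\qquad|K(t,u)-K(t,u')|\le\ell(t)\,|u-u'| .
\end{equation}
Since $\gamma\le\tilde\gamma\le\gamma+1$, there is $\varepsilon>0$ such that
\begin{equation}\label{margin}
\bar\ell(t)\ge(1+\varepsilon/t)\,\ell(t),\qquad t\ge1 .
\end{equation}

\emph{Sampling.} Define $u_0=1$ and $u_{n+1}=u_n+\sigma\ell(u_n)$, and write $h_n=\sigma\ell(u_n)/u_n$. Then $u_n\to\infty$, and $u_{n+1}^{\gamma+2}-u_n^{\gamma+2}$ tends to a positive finite limit. So does $u_n^{\gamma+2}/n$. Consequently $h_n\asymp1/n$. The mean value theorem applied to $\sigma\ell(t)/t$ gives $h_{n+1}-h_n=O(h_n^2)$.

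Let $b_n=K(u_n,u_{n+1})$. Because $\psi$ is Lipschitz and $\psi(1)=1$,
\begin{align*}
u_n^{-\gamma}\psi(1+h_n)-u_{n+1}^{-\gamma}\psi(1+h_{n+1})
&=(u_n^{-\gamma}-u_{n+1}^{-\gamma})\psi(1+h_n)+O(u_n^{-\gamma}h_n^2)\\
&=\gamma u_n^{-\gamma}h_n\big(1+O(1/n)\big).
\end{align*}
The same calculation applies to $\tilde\psi$. With $z_n=\ell(u_n)\bar\ell(u_n)$, it follows that
\[
b_n-b_{n+1}=\sigma(2-\sigma)z_n\big(1+O(1/n)\big),\qquad z_{n+1}=z_n\big(1+O(1/n)\big).
\]

Define $y_0=0$ and
\begin{equation}\label{rec}
y_{n+1}=\frac{b_n-b_{n+1}}\sigma-(1-\sigma)y_n .
\end{equation}
The relative errors $\xi_n=y_n/z_n-1$ satisfy
\[
|\xi_{n+1}|\le\big(|1-\sigma|+O(1/n)\big)|\xi_n|+O(1/n).
\]
Since $|1-\sigma|<1$, induction gives $\xi_n=O(1/n)$. Because $u_n=o(n)$, the margin in (\ref{margin}) eventually exceeds this error. Hence there is $n_0$ such that, for all $n\ge n_0$, the numbers $P_n=\sqrt{y_n}$ are defined and satisfy
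\begin{equation}\label{P}
P_n>\ell(u_n),\qquad P_{n+1}>|1-\sigma|P_n .
\end{equation}

\emph{The residuals and atoms.} All indices below are at least $n_0$. Positive semidefiniteness provides vectors $F_n$ in a Hilbert space with $\ip{F_n}{F_j}=K(u_n,u_j)$. Adjoin orthonormal vectors $e$ and $e_n$ that are orthogonal to every $F_j$. By (\ref{Klip}) and (\ref{P}),
\[
\eta_n:=\sigma P_n^2-\big(K(u_n,u_n)-b_n\big)\ge\sigma P_n^2-\sigma\ell(u_n)^2>0 .
\]
Set
\[
x_n=F_n+\sqrt{\eta_n}\,e_n,\qquad \phi_n=\frac{x_n-x_{n+1}}{\sigma P_n}.
\]
Then $\|x_n\|^2=b_n+\sigma P_n^2$, and $\ip{x_n}{x_j}=K(u_n,u_j)$ for $j\ne n$. Using (\ref{rec}), we find
\begin{equation}\label{exact}
\ip{x_n}{\phi_n}=P_n,\qquad
\ip{x_{n+1}}{\phi_n}=\frac{b_n-b_{n+1}-\sigma P_{n+1}^2}{\sigma P_n}=(1-\sigma)P_n .
\end{equation}
Subtracting these identities shows that $\|\phi_n\|=1$. For $j\notin\{n-1,n\}$, (\ref{Klip}) and (\ref{P}) give
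\[
|\ip{x_n}{\phi_j}|=\frac{|K(u_n,u_j)-K(u_n,u_{j+1})|}{\sigma P_j}\le\frac{\ell(u_n)\ell(u_j)}{P_j}<P_n .
\]
For $j=n-1$, the bound $|\ip{x_n}{\phi_j}|<P_n$ follows from (\ref{exact}) and (\ref{P}).

\emph{The signal.} Choose $B>\max\{u_{n_0},\|x_{n_0}\|,\|x_{n_0}\|^2/P_{n_0}\}$ and put
\[
f=x_{n_0}/B,\qquad \phi_\pm=f\pm\sqrt{1-\|f\|^2}\;e .
\]
The vectors $\phi_\pm$ have norm $1$, and $f$ is their average. By the choice of $B$, $|\ip{x_{n_0}}{\phi_\pm}|<P_{n_0}$. For $n>n_0$, (\ref{Klip}) gives
\[
|\ip{x_n}{\phi_\pm}|=|K(u_n,u_{n_0})|/B\le\ell(u_n)u_{n_0}/B<P_n .
\]

Let $\D=\{\phi_+,\phi_-\}\cup\{\phi_n:n\ge n_0\}$, regarded as a dictionary in its closed span. For each $n$, the atom $\phi_n$ is the unique maximizer of $\ip{x_n}{\cdot}$ over $\pm\D$, and $x_{n+1}=x_n-\sigma\ip{x_n}{\phi_n}\phi_n$. The run on $f$ therefore has no ties and satisfies
\[
r_i=x_{n_0+i}/B,\qquad H_i=P_{n_0+i}/B,\qquad i\ge0 .
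\]

Finally, $P_n/\ell(u_n)\sim(\bar\ell(u_n)/\ell(u_n))^{1/2}$ tends to a positive finite limit. Summing the increments shows that $t_i/u_{n_0+i}$ does too. The same holds for $u_n^\gamma\|x_n\|^2=u_n^\gamma(b_n+\sigma P_n^2)$ and, as noted above, for $u_n^{\gamma+2}/n$. These three limits give the two limits in the statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DT} R. A. DeVore and V. N. Temlyakov, ``Some remarks on greedy algorithms,'' \emph{Adv. Comput. Math.}, vol. 5, 1996.

\bibitem{MZ} S. Mallat and Z. Zhang, ``Matching pursuits with time-frequency dictionaries,'' \emph{IEEE Trans. Signal Process.}, vol. 41, 1993.

\bibitem{Friedman} J. H. Friedman, ``Greedy function approximation: a gradient boosting machine,'' \emph{Ann. Statist.}, vol. 29, 2001.

\bibitem{BY} P. B\"uhlmann and B. Yu, ``Boosting with the $L_2$ loss: regression and classification,'' \emph{J. Amer. Statist. Assoc.}, vol. 98, 2003.

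\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, ``Rate of convergence of pure greedy algorithm,'' \emph{East J. Approx.}, vol. 5, 1999.

\bibitem{Sil} A. V. Sil'nichenko, ``Rate of convergence of greedy algorithms,'' \emph{Math. Notes}, vol. 76, 2004.

\bibitem{LT} E. D. Livshitz and V. N. Temlyakov, ``Two lower estimates in greedy approximation,'' \emph{Constr. Approx.}, vol. 19, 2003.

\bibitem{Liv} E. D. Livshitz, ``Lower bounds for the rate of convergence of greedy algorithms,'' \emph{Izv. Math.}, vol. 73, 2009.

\bibitem{KS} J. M. Klusowski and J. W. Siegel, ``Sharp convergence rates for matching pursuit,'' arXiv:2307.07679.

\bibitem{NT} J. L. Nelson and V. N. Temlyakov, ``Greedy expansions in Hilbert spaces,'' \emph{Proc. Steklov Inst. Math.}, vol. 280, 2013.

\bibitem{DCG} J. Ding, L. Chen, and Y. Gu, ``Perturbation analysis of orthogonal matching pursuit,'' \emph{IEEE Trans. Signal Process.}, vol. 61, no. 2, pp. 398--410, 2013.

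\bibitem{ST} A. S. Spivak and V. N. Temlyakov, ``On weak greedy algorithms,'' arXiv:2604.26064, 2026.

\end{thebibliography}

\end{document}
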